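\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\past}{{p^\ast}}
\newcommand{\step}[2]{\subsection*{Step #1. #2}}

\begin{document}

\title[A short proof of approximate radial symmetry]{A short proof of approximate radial symmetry for $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B35, 35J92; Secondary 35B06, 35B33}
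\keywords{Moving planes, $p$-Laplacian, approximate symmetry, stability}

\begin{abstract}
We give a short proof of Gatti's quasi-symmetry theorems for the degenerate $p$-Laplacian, in the ball and for the critical equation in~$\R^n$. It uses no Harnack inequality and no summability of negative powers of the gradient.

The proof also improves the logarithmic estimates to a linear one in the ball, which is optimal, and to a power in the whole space.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Gidas, Ni \& Nirenberg~\cite{gnn}, moving planes have been the standard way to show that positive solutions of elliptic equations inherit the symmetry of the problem. The quantitative question is how far from radial a solution can be when the equation is only approximately invariant under rotations.

For the $p$-Laplacian with $p>2$, Gatti~\cite{gatti} gave an answer in the ball and, for the critical equation, in~$\R^n$. Our aim is to prove both theorems, in a stronger form, by a short argument. We present the two problems in turn and then describe the method.

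\subsection{The result in the unit ball}

Let $n\ge2$ and $p\ge2$, and let $u\in C^1(\overline{B_1})$ be a weak solution of
\begin{equation}\label{eq:ball}
-\Delta_p u=\kappa f(u)\ \text{ in }B_1,\qquad u>0\ \text{ in }B_1,\qquad u=0\ \text{ on }\partial B_1.
\end{equation}
We assume that, for some $C_0\ge1$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
f\in C^{0,1}_{\rm loc}([0,+\infty)),\qquad f>0\ \text{ in }(0,+\infty),\\
\kappa\in L^\infty(B_1),\qquad \kappa>0,\qquad C_0^{-1}\le\|u\|_{L^\infty(B_1)}\le C_0,
\end{gathered}
\end{equation}
and we measure the perturbation by $\defi(\kappa)\coloneqq\operatorname{osc}_{B_1}\kappa$.

If $\kappa$ is constant, then $u$ is radial. This is due to~\cite{gnn} for $p=2$ and to Damascelli \& Sciunzi~\cite{ds-poinc} for $p>2$. For $p=2$, stability was studied by Rosset~\cite{ross} and by Ciraolo, Cozzi, Perugini \& Pollastro~\cite{ccpp}, whose power-type estimate was recently extended to the fractional Laplacian by Shen \& Xie~\cite{sx}. For the $p$-Laplacian, perturbations of the domain are treated in~\cite{cl,dgpv}. Perturbations of the coefficient are the subject of Theorem~1.2 in~\cite{gatti}, which we recall.

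\begin{theorem}[Gatti]\label{th:gatti}
Let $p>2$ and let $u$ solve~\eqref{eq:ball}. Assume~\eqref{eq:hyp} and $f(u)\le Fu^{p-1}$. There are $C\ge1$ and $\alpha\in(0,1)$, depending only on $n$, $p$, $C_0$, $f$, $\|\kappa\|_{L^\infty(B_1)}$, and~$F$, such that, if $0<\defi(\kappa)<1/C$, then
\[
|u(x)-u(y)|\le C\,|\log(C\defi(\kappa))|^{-\alpha}\quad\text{for all }x,y\in B_1\text{ with }|x|=|y|.
\]
\end{theorem}

The proof in~\cite{gatti} starts from the summability of negative powers of $|\nabla u|$ and the weighted Sobolev inequality of~\cite{ds-poinc}. Moser's iteration then gives a comparison principle for small domains, and a version of the weak Harnack comparison inequality of~\cite{ds-har} with explicit dependence on the radius. The latter is applied along chains of shrinking balls, which produces the logarithm. We use none of these results, and we obtain the following.

\begin{theorem}\label{th:ball}
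Let $p\ge2$, let $u$ solve~\eqref{eq:ball}, and assume~\eqref{eq:hyp}. Then
\begin{equation}\label{eq:main}
u(x)-u(y)\le C\defi(\kappa)\quad\text{for all }x,y\in B_1\text{ with }|x|\ge|y|,
\end{equation}
where $C\ge1$ depends only on $n$, $p$, $C_0$, $f$, and $\|\kappa\|_{L^\infty(B_1)}$.
\end{theorem}

Since $t\le|\log t|^{-1/2}$ for $t\in(0,1)$, this contains Theorem~\ref{th:gatti}, with $\alpha=1/2$ and without the growth condition on~$f$. It also shows that $u$ is almost radially decreasing.

\begin{remark}
The linear rate is optimal. Take $f\equiv1$ and let $U$ be the radial solution for $\kappa\equiv1$. Away from the origin, $U$ is smooth and $\nabla U\ne0$. If $\phi\in C_c^\infty(B_1\setminus\{0\})$ is not radial and $t$ is small, then $u=U+t\phi$ solves~\eqref{eq:ball} with $\kappa\coloneqq-\Delta_pu=1+O(t)$, while its oscillation on some sphere is a fixed multiple of~$|t|$.
\end{remark}

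\subsection{The result in the whole space}

Let $2\le p<n$ and $\past=np/(n-p)$, and let $\mathcal D^{1,p}(\R^n)$ be the space of $u\in L^{\past}(\R^n)$ with $\nabla u\in L^p(\R^n)$, normed by $\|\nabla u\|_{L^p}$. We consider a non-negative, non-trivial weak solution $u\in\mathcal D^{1,p}(\R^n)$ of
\begin{equation}\label{eq:crit}
-\Delta_pu=\kappa u^{\past-1}\ \text{ in }\R^n,\qquad\text{where }\kappa\in L^\infty(\R^n)\text{ and }\kappa\ge\underline\kappa>0.
\end{equation}
As in~\cite{gatti}, we fix $C_0,R_0\ge1$ and $c_1>0$ such that, almost everywhere,
\begin{equation}\label{eq:decay}
u(x)\le\frac{C_0}{1+|x|^{\frac{n-p}{p-1}}}\ \text{ in }\R^n,\qquad|\nabla u(x)|\ge c_1|x|^{-\frac{n-1}{p-1}}\ \text{ for }|x|\ge R_0,
\end{equation}
and we use the deficit that Ciraolo, Figalli \& Maggi~\cite{cfm} introduced for $p=2$,
\[
\defi(u,\kappa)\coloneqq\big\|(\kappa-\kappa_0)u^{\past-1}\big\|_{L^{(\past)'}(\R^n)},\qquad\kappa_0\coloneqq\frac{\int_{\R^n}\kappa u^{\past}}{\int_{\R^n}u^{\past}}.
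\]

For constant $\kappa$ and $p>2$, the solutions were classified by Sciunzi~\cite{sciu}, using estimates of V\'etois~\cite{vet}. When $u$ has roughly the energy of one Talenti bubble, Ciraolo \& Gatti~\cite{cg} and, with the sharp exponent, Liu \& Zhang~\cite{lz} bound its distance from a bubble by a power of the deficit; see~\cite{acg} for the anisotropic case. The proofs in~\cite{cg,lz} rely on the classification and on a Struwe-type compactness theorem. The next result needs neither.

\begin{theorem}\label{th:space}
Let $u$ be as above, with $\defi(u,\kappa)\in(0,1)$. There is a point $\mathcal O\in\R^n$ such that
\begin{equation}\label{eq:space1}
|u(x)-u(y)|\le C\defi(u,\kappa)^{1/n^2}\quad\text{whenever }|x-\mathcal O|=|y-\mathcal O|,
\end{equation}
and every rotation $u_\Theta$ of $u$ about $\mathcal O$ satisfies
\begin{equation}\label{eq:space2}
\|u-u_\Theta\|_{\mathcal D^{1,p}(\R^n)}\le C\defi(u,\kappa)^{1/(pn^2)}.
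\end{equation}
Here $C$ depends only on $n$, $p$, $C_0$, $c_1$, $R_0$, $\underline\kappa$, and $\|\kappa\|_{L^\infty(\R^n)}$.
\end{theorem}

Theorem~1.3 in~\cite{gatti} states these bounds, for $p>2$, with right-hand side $C|\log\defi(u,\kappa)|^{-\vartheta}$ and $\vartheta=\vartheta(n,p)>0$. It follows with $\vartheta=1/(pn^2)$, because $t\le|\log t|^{-1}$ in $(0,1)$. We do not claim that the exponents in Theorem~\ref{th:space} are sharp.

\subsection{The method and its sources}

The difficulty is that the equation for the difference between $u$ and its reflection degenerates at critical points. We overcome it with the identity
\[
-\diver\big(e^{-u}|\nabla u|^{p-2}\nabla u\big)=e^{-u}\big(|\nabla u|^p-\Delta_pu\big).
\]
The right-hand side is bounded away from zero, while the vector field is small exactly where the equation degenerates. This gives two weighted inequalities. Lemma~\ref{lem:small} replaces the weighted Sobolev inequality. Lemma~\ref{lem:cap} carries information from the spherical boundary of a cap to its interior. Together with a single logarithmic test function, it replaces the Harnack inequality and the chains of balls.

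Several ingredients are borrowed. Combining positivity on most of a cap with a maximum principle on sets of small measure is the scheme of Berestycki \& Nirenberg~\cite{bn}; quantitative versions are in~\cite{ccpp,ccg,gatti}. The lower bound~\eqref{eq:lower} plays the same role here as in~\cite{ccpp,gatti}. Deriving Hardy inequalities from a vector field whose divergence has a sign is a known device, see Mitidieri~\cite{mit} and D'Ambrosio \& Dipierro~\cite{dd}. Lemma~\ref{lem:cap} is a quantitative relative of the fact, found in~\cite{ds-poinc}, that for $f>0$ the critical set does not disconnect the ball. The logarithmic test function is Moser's~\cite{moser}, and the level set argument in Section~\ref{sec:ball} is Stampacchia's~\cite{stamp}. In~$\R^n$ we handle infinity by a Hardy inequality, as in~\cite{dr,sciu,gatti}, and we take a barycenter as approximate center, as in~\cite{cv}.

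The proof of Theorem~\ref{th:ball} is complete at the end of Section~\ref{sec:ball}. The last two sections concern only Theorem~\ref{th:space}.

\section{Technical tools \& weighted inequalities}\label{sec:tools}

\subsection{Notation and known results}

Throughout, $p\ge2$, equations are meant weakly, and $B_R=B_R(0)$. For $\lambda\in\R$ we write $x^\lambda\coloneqq(x',2\lambda-x_n)$ and $u_\lambda(x)\coloneqq u(x^\lambda)$, and likewise for other functions. Once $\lambda$ is fixed, we set
\[
w\coloneqq u-u_\lambda,\qquad\rho\coloneqq(|\nabla u|+|\nabla u_\lambda|)^{p-2},\qquad Y\coloneqq|\nabla u|^{p-2}\nabla u-|\nabla u_\lambda|^{p-2}\nabla u_\lambda.
\]
The elementary inequalities for the map $\xi\mapsto|\xi|^{p-2}\xi$, see~\cite[Lemma~2.1]{dam}, read
\begin{equation}\label{eq:vector}
\langle Y,\nabla w\rangle\ge c_p\,\rho\,|\nabla w|^2\ge c_p|\nabla w|^p,\qquad|Y|\le C_p\,\rho\,|\nabla w|.
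\end{equation}
If $u$ is bounded and $L$-Lipschitz in $\R^n$, then
\begin{equation}\label{eq:M}
M(\lambda)\coloneqq\sup_{x_n\ge\lambda}(u-u_\lambda)=\sup_{x'\in\R^{n-1},\ t\ge0}\big(u(x',\lambda+t)-u(x',\lambda-t)\big)
\end{equation}
is a $2L$-Lipschitz function of $\lambda$.

We use the weak comparison principle for $\Delta_p$ and the classical Sobolev and Poincar\'e inequalities, in particular
\begin{equation}\label{eq:poincare}
\|\phi\|_{L^2}\le C_n\,|\{\phi\ne0\}|^{1/n}\,\|\nabla\phi\|_{L^2}
\end{equation}
for Lipschitz functions with compact support in $\R^n$. The only other result we need is the standard $C^{1,\alpha}$ estimate.

\begin{theorem}[\cite{diben,tolk,lieb}]\label{th:reg}
Let $u\in W^{1,p}(B_1)$ solve $-\Delta_pu=g$ in $B_1$, with $|u|,|g|\le N$. There are $\alpha\in(0,1)$ and $L\ge1$, depending only on $n$, $p$, and $N$, such that $\|u\|_{C^{1,\alpha}(\overline{B_{1/2}})}\le L$. If $u\in W^{1,p}_0(B_1)$, then also $\|u\|_{C^{1,\alpha}(\overline{B_1})}\le L$.
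\end{theorem}

\subsection{A barrier}

The first lemma is Hopf's classical argument.

\begin{lemma}\label{lem:barrier}
Let $u\in C^1(\overline{B_R})$ satisfy $u\ge0$ and $-\Delta_pu\ge0$. If $u\ge b>0$ in $B_r(z)$ and $B_{2r}(z)\subseteq B_R$, then $u(x)\ge c\,b\,(R-|x|)$ in $B_R$, with $c=c(n,r,R)>0$.
\end{lemma}

\begin{proof}
We have $\Delta_p|x|^{-n}\ge0$ for $x\neq0$, since $(p-1)(n+1)\ge n-1$. Hence, if $t>r$ and $B_t(z)\subseteq B_R$, the comparison principle gives
\[
u(x)\ge b\,\frac{|x-z|^{-n}-t^{-n}}{r^{-n}-t^{-n}}\quad\text{for }r\le|x-z|\le t.
\]
With $t=2r$ we get $u\ge c_nb$ in $B_{3r/2}(z)$. So the hypothesis persists, with $c_nb$ in place of~$b$, when $z$ is moved towards the origin by at most $r/2$. After $\lceil2R/r\rceil$ such moves $z=0$, and we take $t=R$.
\end{proof}

\subsection{Two weighted inequalities}

In this subsection $B$ is a ball, $\alpha\in(0,1)$, and
\begin{equation}\label{eq:standing}
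\|u\|_{C^{1,\alpha}(\overline B)}\le L,\qquad-\Delta_pu=g\in L^\infty(B),\qquad g+|\nabla u|^p\ge L^{-1}\ \text{ in }B.
\end{equation}
Constants depend only on $n$, $p$, $\alpha$, $L$, and the radius of $B$. The vector field
\[
X\coloneqq Le^{L-u}|\nabla u|^{p-2}\nabla u
\]
satisfies $|X|\le C|\nabla u|^{p-1}$, $\|X\|_{C^{0,\alpha}(\overline B)}\le C$, and $-\diver X=Le^{L-u}(g+|\nabla u|^p)\ge1$. Therefore
\begin{equation}\label{eq:flux}
\int_B\phi\le\int_B\langle X,\nabla\phi\rangle\quad\text{for every Lipschitz }\phi\ge0\text{ vanishing on }\partial B.
\end{equation}

\begin{lemma}\label{lem:small}
Assume~\eqref{eq:standing} and set $\gamma\coloneqq\alpha/(2n)$. Every Lipschitz function $\phi$ on $\overline B$ vanishing on $\partial B$ satisfies
\[
\int_B\phi^2\le C\,|\{\phi\ne0\}|^{\gamma}\int_B|\nabla u|^{p-2}|\nabla\phi|^2.
\]
\end{lemma}

\begin{proof}
Call $D$ the last integral, and set $A\coloneqq\{\phi\ne0\}$ and $h\coloneqq|\nabla u|^{p/2}$. We may assume $|A|>0$. By~\eqref{eq:flux} for $\phi^2$ and the Cauchy-Schwarz inequality,
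\begin{equation}\label{eq:first}
\|\phi\|_{L^2}^2\le C\,\|h\phi\|_{L^2}\,D^{1/2}.
\end{equation}
In particular $\|\phi\|_{L^2}\le CD^{1/2}$. For $t\in(0,1]$ let
\[
h_t(x)\coloneqq\min_{y\in\overline B}\big(h(y)+|x-y|/t\big).
\]
Then $0\le h_t\le h$ and $|\nabla h_t|\le1/t$. A minimizing $y$ satisfies $|x-y|\le th(x)\le Ct$, so $h\le h_t+Ct^\alpha$ by the H\"older continuity of $h$. Applying~\eqref{eq:poincare} to $h_t\phi$ and using $h^2\le C|\nabla u|^{p-2}$, we find
\[
\|h\phi\|_{L^2}\le Ct^\alpha\|\phi\|_{L^2}+C|A|^{1/n}\Big(\|h\nabla\phi\|_{L^2}+\frac{\|\phi\|_{L^2}}t\Big)\le C\Big(t^\alpha+\frac{|A|^{1/n}}t\Big)D^{1/2}.
\]
Choose $t=(|A|/|B|)^{1/(2n)}$ and insert the result in~\eqref{eq:first}.
\end{proof}

For $s\in(0,1)$, let $\eta_s=\eta_s(x_n)$ be equal to $0$ for $x_n\le\lambda+s$, equal to $1$ for $x_n\ge\lambda+2s$, and affine in between.

\begin{lemma}\label{lem:cap}
Assume~\eqref{eq:standing}, and let the cap $\Sigma\coloneqq B\cap\{x_n>\lambda\}$ be at most half of $B$. If $\psi\colon\overline\Sigma\to[0,1]$ is Lipschitz and $\eta_s\psi=0$ on $\partial\Sigma$, then
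\[
\int_\Sigma\psi\le Cs^\alpha+C\Big(\int_\Sigma\eta_s^2\,\rho\,|\nabla\psi|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The mirror image of $\Sigma$ lies in $B$. We apply~\eqref{eq:flux} to $\eta_s\psi$, extended by zero, and to its reflection, and add the two inequalities. This gives
\[
2\int_\Sigma\eta_s\psi\le\int_\Sigma\eta_s\langle Z,\nabla\psi\rangle+\int_\Sigma\psi\,Z_n\,\partial_n\eta_s,
\]
where, writing $X=(X',X_n)$,
\[
Z(x)\coloneqq\big(X'(x)+X'(x^\lambda),\,X_n(x)-X_n(x^\lambda)\big).
\]
We have $|Z|\le C(|\nabla u|+|\nabla u_\lambda|)^{p-1}\le C\rho^{1/2}$, so the Cauchy-Schwarz inequality takes care of the first integral. The second one extends over the strip $\lambda+s<x_n<\lambda+2s$, where $\partial_n\eta_s=1/s$ and $|Z_n|\le C|x-x^\lambda|^\alpha\le Cs^\alpha$. It is thus at most $Cs^\alpha$. Finally, $\int_\Sigma(1-\eta_s)\psi\le Cs\le Cs^\alpha$.
\end{proof}

\subsection{A logarithmic estimate}

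We will apply Lemma~\ref{lem:cap} to the following function. On a set where $w\le\delta$, with $\delta>0$, and for $K\ge4$, define
\begin{equation}\label{eq:psi}
\psi\coloneqq\frac1{\log K}\Big(\log\frac{K\delta}{2\delta-w}\Big)_+.
\end{equation}
Since $\log(K/2)\ge\frac12\log K$, we have
\begin{equation}\label{eq:values}
0\le\psi\le1,\qquad\psi\ge\tfrac12\ \text{ where }w\ge0,\qquad\psi=0\ \text{ where }w\le-K\delta.
\end{equation}

\begin{lemma}\label{lem:log}
Let $\Omega$ be a bounded open set and $u,u_\lambda\in C^1(\overline\Omega)$. Suppose that $w\le\delta$ and $-\diver Y=G\in L^\infty(\Omega)$ in $\Omega$. If $\eta\ge0$ is Lipschitz and $\eta\psi=0$ on $\partial\Omega$, then
\[
\int_\Omega\eta^2\rho\,|\nabla\psi|^2\le\frac{C(p)}{(\log K)^2}\int_\Omega\Big(\rho\,|\nabla\eta|^2+\frac{\eta^2|G|}{\delta+|w|}\Big).
\]
\end{lemma}

\begin{proof}
Set $v\coloneqq2\delta-w\ge\max\{\delta,|w|\}$ and $\ell\coloneqq\psi\log K$. Then $\nabla\ell=\nabla w/v$ in $\{v<K\delta\}$, and $\nabla\ell=0$ almost everywhere else. We test the equation with $\eta^2\big(\frac1v-\frac1{K\delta}\big)_+$, which vanishes on $\partial\Omega$ and is at most $\eta^2/v$. By~\eqref{eq:vector},
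\[
c_p\int_\Omega\eta^2\rho\,|\nabla\ell|^2\le2C_p\int_\Omega\eta\,\rho\,|\nabla\ell|\,|\nabla\eta|+\int_\Omega\frac{\eta^2|G|}v.
\]
Young's inequality concludes the proof.
\end{proof}

\section{Preliminary results in the ball}

Here and in Section~\ref{sec:ball}, constants are \emph{universal}: they depend only on the quantities listed in Theorem~\ref{th:ball}. If $\defi(\kappa)>\frac12\|\kappa\|_{L^\infty}$, then~\eqref{eq:main} holds with $C=1+2C_0/\|\kappa\|_{L^\infty}$. We may therefore assume that $\kappa\ge\frac12\|\kappa\|_{L^\infty}$.

By Theorem~\ref{th:reg}, $\|u\|_{C^{1,\alpha}(\overline{B_1})}\le L$ with universal $\alpha$ and $L$. Let $z$ be a maximum point of $u$ and $r\coloneqq1/(2C_0L)$. Since $u(z)\ge1/C_0$ and $u=0$ on $\partial B_1$, we have $B_{2r}(z)\subseteq B_1$ and $u\ge1/(2C_0)$ in $B_r(z)$. Lemma~\ref{lem:barrier} yields a universal $c_0>0$ such that
\begin{equation}\label{eq:lower}
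u(x)\ge c_0(1-|x|)\quad\text{in }B_1.
\end{equation}
It follows that $|\nabla u|\ge c_0$ on $\partial B_1$. Hence $|\nabla u|\ge c_0/2$ for $|x|\ge1-d$, with a universal $d\in(0,1)$. For $|x|\le1-d$ we have instead
\[
\kappa f(u)\ge\tfrac12\|\kappa\|_{L^\infty}\min_{[c_0d,\,C_0]}f>0.
\]
Thus, after enlarging $L$, condition~\eqref{eq:standing} holds in $B=B_1$.

\section{Proof of Theorem~\ref{th:ball}}\label{sec:ball}

Fix $\epsilon>\defi(\kappa)$. Extend $u$ by zero outside $B_1$ and define $M$ by~\eqref{eq:M}. We claim that
\begin{equation}\label{eq:claim}
\text{if }\lambda\in(0,1)\text{ and }M(\lambda)=\epsilon,\text{ then }\lambda\le C\epsilon.
\end{equation}
Take such a $\lambda$ and let $\Sigma\coloneqq B_1\cap\{x_n>\lambda\}$. Since $w\le0$ outside $B_1$ and on $\partial\Sigma$, we have $\max_{\overline\Sigma}w=\epsilon$. In $\Sigma$,
\begin{equation}\label{eq:diff}
-\diver Y=G\coloneqq\kappa f(u)-\kappa_\lambda f(u_\lambda),\qquad|G|\le C(\epsilon+|w|).
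\end{equation}
Set $A_k\coloneqq\{x\in\Sigma: w(x)>k\}$. We estimate $|A_0|$ first from below and then from above.

\step{1}{The positivity set is not small}
For $k\in[0,\epsilon)$, let $\phi\coloneqq(w-k)_+\chi_\Sigma$ and $I(k)\coloneqq\int\phi=\int_k^\epsilon|A_t|\,dt>0$. On $A_0$ we have $|G|\le C\epsilon$, so testing~\eqref{eq:diff} with $\phi$ gives $\int\rho\,|\nabla\phi|^2\le C\epsilon I(k)$. By Lemma~\ref{lem:small} and $|\nabla u|^{p-2}\le\rho$,
\[
I(k)^2\le|A_k|\int\phi^2\le C\epsilon\,|A_k|^{1+\gamma}I(k).
\]
As $I'(k)=-|A_k|$ almost everywhere, this says that $-\big(I^{\gamma/(1+\gamma)}\big)'\ge c\,\epsilon^{-1/(1+\gamma)}$. Integrating over $(0,\epsilon)$ we get $I(0)\ge c\,\epsilon$. But $I(0)\le\epsilon|A_0|$, and so
\begin{equation}\label{eq:big}
|A_0|\ge m\quad\text{for a universal }m>0.
\end{equation}

\step{2}{The plane is close to the origin}
Let $s\in(0,1)$ and $K\ge4$, and suppose that
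\begin{equation}\label{eq:far}
2c_0s\lambda\ge K\epsilon.
\end{equation}
Define $\psi$ by~\eqref{eq:psi} with $\delta=\epsilon$. If $|x|=1$ and $x_n\ge\lambda+s$, then~\eqref{eq:lower} gives
\[
-w(x)=u(x^\lambda)\ge\frac{c_0}2\big(1-|x^\lambda|^2\big)=2c_0\lambda(x_n-\lambda)\ge K\epsilon,
\]
so $\psi(x)=0$. Thus $\eta_s\psi=0$ on $\partial\Sigma$. We combine~\eqref{eq:values}, Lemma~\ref{lem:cap}, and Lemma~\ref{lem:log} with $\eta=\eta_s$. In view of the bound on $G$ in~\eqref{eq:diff}, the result is
\[
|A_0|\le2\int_\Sigma\psi\le C\Big(s^\alpha+\frac1{s\log K}\Big),
\]
with $C$ independent of $s$ and $K$. Choose first $s$ and then $K$, both universal, so that the right-hand side is less than $m$. This contradicts~\eqref{eq:big}. Hence~\eqref{eq:far} fails for these $s$ and $K$, which proves~\eqref{eq:claim}.

\step{3}{Almost radial symmetry}
Let $\tau\in[0,1)$. If $M(\tau)>\epsilon$, then, since $M$ is continuous and $M(1)=0$, there is $\lambda\in(\tau,1)$ with $M(\lambda)=\epsilon$. By~\eqref{eq:claim},
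\[
M(\tau)\le M(\lambda)+2L\lambda\le C\epsilon.
\]
So $M(\tau)\le C\epsilon$ in any case.

Now let $x\ne y$ be points of $B_1$ with $|x|\ge|y|$. The hypotheses are invariant under rotations, so we may assume that $x-y$ is a positive multiple of $e_n$. Then $y=x^\tau$, where $\tau=(x_n+y_n)/2\in[0,1)$ and $x_n>\tau$. Therefore $u(x)-u(y)\le M(\tau)\le C\epsilon$. Letting $\epsilon\downarrow\defi(\kappa)$ gives~\eqref{eq:main}.\qed

\section{Preliminary results in the whole space}

From now on $u$ is as in Theorem~\ref{th:space}, \emph{universal} refers to the quantities listed there, and $\epsilon\coloneqq\defi(u,\kappa)\in(0,1)$.

\subsection{A priori estimates}

By~\eqref{eq:decay} and Theorem~\ref{th:reg},
\begin{equation}\label{eq:apriori}
\|u\|_{C^{1,\alpha}(\R^n)}\le L,\qquad\int_{\R^n}\big(u^{\past-1}+u^{\past}\big)\le C.
\end{equation}
For the integral, note that $(\past-1)\frac{n-p}{p-1}=n+\frac p{p-1}$. Let $|x_0|=R_0$ and let $\nu$ be the direction of $\nabla u(x_0)$. By~\eqref{eq:decay} and~\eqref{eq:apriori}, $u(x_0+t\nu)\ge ct-Lt^{1+\alpha}$ for $t>0$. Hence $u\ge c$ on a ball of universal radius centered in $B_{R_0+1}$. By Lemma~\ref{lem:barrier}, $u\ge c(R)>0$ in $B_R$ for every $R$. Since $\kappa\ge\underline\kappa$, condition~\eqref{eq:standing} holds in every ball $B\subseteq B_R$, with a constant that depends on $R$ and on universal quantities.

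Set $E\coloneqq(\kappa-\kappa_0)u^{\past-1}$, so that $\|E\|_{L^{(\past)'}}=\epsilon$. We have $0<\kappa_0\le\|\kappa\|_{L^\infty}$ and, for every $\lambda\in\R$,
\begin{equation}\label{eq:diff2}
-\diver Y=G\coloneqq\kappa_0\big(u^{\past-1}-u_\lambda^{\past-1}\big)+E-E_\lambda\quad\text{in }\R^n.
\end{equation}

\subsection{Comparison in a half-space}

The next lemma takes the place of Step~1 above.

\begin{lemma}\label{lem:half}
There are universal $R\ge2R_0$, $m>0$, and $C_1\ge1$ with the following property. Let $\lambda\in\R$, let $H$ be either $\{x_n>\lambda\}$ or $\{x_n<\lambda\}$, and let $\delta\ge\epsilon$. If $|\{w>\delta\}\cap H\cap B_R|\le m$, then $w\le C_1\delta^{1/n}$ in $H$.
\end{lemma}

\begin{proof}
Since $w\le C_0$, we may assume $\delta\le1$. The function $\phi\coloneqq(w-\delta)_+\chi_H$ is $2L$-Lipschitz, has compact support, and satisfies $\phi\le u$. Where $\phi>0$, we have $u^{\past-1}-u_\lambda^{\past-1}\le(\past-1)u^{\past-2}(\phi+\delta)$. Testing~\eqref{eq:diff2} with $\phi$ and using~\eqref{eq:apriori}, we get
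\begin{equation}\label{eq:energy}
\begin{split}
D\coloneqq\int\rho\,|\nabla\phi|^2&\le C\int u^{\past-2}\phi^2+C\delta\int u^{\past-1}+C\epsilon\|u\|_{L^{\past}}\\
&\le C_2\int u^{\past-2}\phi^2+C\delta.
\end{split}
\end{equation}

Let $\sigma\coloneqq\frac{(n-1)(p-2)}{p-1}$ and $k\coloneqq n-2-\sigma=\frac{n-p}{p-1}>0$. For $|x|\ge R_0$, assumption~\eqref{eq:decay} gives
\[
\rho\ge c\,|x|^{-\sigma},\qquad u^{\past-2}\le C|x|^{-\sigma-2-\frac p{p-1}}.
\]
On each ray from the origin, $k\int_{R_0}^\infty r^{k-1}\phi^2\,dr\le-2\int_{R_0}^\infty r^k\phi\,\partial_r\phi\,dr$ by integration by parts. With the Cauchy-Schwarz inequality this yields Hardy's inequality
\begin{equation}\label{eq:hardy}
\int_{|x|>R_0}|x|^{-\sigma-2}\phi^2\le\frac4{k^2}\int_{|x|>R_0}|x|^{-\sigma}|\nabla\phi|^2\le CD.
\end{equation}
We can thus fix a universal $R\ge2R_0$ such that $C_2\int_{|x|>R/2}u^{\past-2}\phi^2\le D/4$.

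Let $\zeta$ be a cut-off function equal to $1$ in $B_{R/2}$ and to $0$ outside $B_R$. Lemma~\ref{lem:small} for $\zeta\phi$, followed by~\eqref{eq:hardy}, gives
\[
C_2\int_{B_{R/2}}u^{\past-2}\phi^2\le Cm^\gamma\Big(D+\int_{B_R\setminus B_{R/2}}\phi^2\Big)\le Cm^\gamma D\le\frac D4,
\]
provided $m$ is universally small. Now~\eqref{eq:energy} implies $D\le C\delta$. Since $|\nabla\phi|^p\le\rho\,|\nabla\phi|^2$, Sobolev's inequality gives $\|\phi\|_{L^{\past}}^p\le C\delta$. Finally, $\phi\ge\frac12\max\phi$ on a ball of radius $\max\phi/(4L)$, and therefore
\[
(\max\phi)^{\past+n}\le C\int\phi^{\past}\le C\delta^{\past/p}.
\]
As $\past+n=n\past/p$, we obtain $w\le\delta+C\delta^{1/n}\le C_1\delta^{1/n}$ in $H$.
\end{proof}

\section{Proof of Theorem~\ref{th:space}}

Lemma~\ref{lem:half} remains true if $R$ is enlarged. Since $u(0)\ge c$, we may assume by~\eqref{eq:decay} that $u\le u(0)/2$ outside $B_R$. Set
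\[
\delta\coloneqq2C_1\epsilon^{1/n}\ge\epsilon.
\]
If $\delta\ge u(0)/2$, then $\epsilon$ is universally bounded below and~\eqref{eq:space1} is trivial, for any $\mathcal O$. In proving~\eqref{eq:space1} we therefore assume $\delta<u(0)/2$.

\step{1}{Choosing the plane}
The half-space $\{x_n>R\}$ does not meet $B_R$, so Lemma~\ref{lem:half}, at level $\epsilon$, gives $M(R)\le\delta/2$. On the other hand, $M(-R)\ge u(0)-u(-2Re_n)>\delta$. Hence $M(\lambda)=\delta$ for some $\lambda\in(-R,R)$. Let $H\coloneqq\{x_n>\lambda\}$. As $M(\lambda)>C_1\epsilon^{1/n}$, the same lemma forces
\begin{equation}\label{eq:big2}
|\{w>0\}\cap H\cap B_R|>m.
\end{equation}

\step{2}{Almost symmetry in one direction}
Let $B'\coloneqq B_{2R}(\lambda e_n)\supseteq B_R$ and $B\coloneqq B_{3R}(\lambda e_n)\subseteq B_{4R}$. For $s\in(0,1)$ and $K\ge4$, define $\psi$ in $H$ by~\eqref{eq:psi}, and set $\Sigma^s\coloneqq B\cap\{x_n>\lambda+s\}$.

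We apply Lemma~\ref{lem:log} in $\Omega=H\cap B_{4R}(\lambda e_n)$, with $\eta=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/s\}$. We have $|G|\le C|w|+|E|+|E_\lambda|$ and $\int_\Omega(|E|+|E_\lambda|)\le C\epsilon\le C\delta$. Hence
\[
\int_{\Sigma^s}\rho\,|\nabla\psi|^2\le\frac C{(s\log K)^2}.
\]
The set $\Sigma^s\setminus\overline{B'}$ is a connected Lipschitz domain, and $\rho\ge c$ there by~\eqref{eq:decay}. If $\bar\psi\in[0,1]$ is the mean of $\psi$ over this set, the Poincar\'e-Wirtinger inequality gives
\[
\int_{\Sigma^s\setminus B'}|\psi-\bar\psi|^2\le\frac{C(s)}{(\log K)^2},
\]
where $C(s)$ depends only on $s$ and on universal quantities. Let $\zeta$ be a cut-off function equal to $1$ in $B'$ and to $0$ on $\partial B$. We apply Lemma~\ref{lem:cap} to $\zeta|\psi-\bar\psi|$ in the half-ball $B\cap H$. By the last two estimates,
\[
\int_{B'\cap H}|\psi-\bar\psi|\le Cs^\alpha+\frac{C(s)}{\log K}\le\frac m4,
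\]
once we fix first $s$ and then $K$, both universal.

By~\eqref{eq:values} and~\eqref{eq:big2}, $\psi\ge1/2$ on a subset of $B'\cap H$ of measure greater than $m$. This forces $\bar\psi\ge1/4$, and then $|\{\psi=0\}\cap B'\cap H|\le m$. In particular,
\[
|\{w<-K\delta\}\cap B'\cap H|\le m.
\]
The reflection preserves $B'$ and changes the sign of $w$. So Lemma~\ref{lem:half} applies in the opposite half-space, at level $K\delta$, and gives $w\le C_1(K\delta)^{1/n}$ there. Since $w\le\delta$ in $H$ and $w$ is odd, we conclude that
\begin{equation}\label{eq:onedir}
\|u-u_\lambda\|_{L^\infty(\R^n)}\le C\epsilon^{1/n^2}.
\end{equation}

\step{3}{The approximate center}
The function $h\coloneqq(u-u(0)/2)_+$ vanishes outside $B_R$, and $\int h\ge c$ because $h$ is $L$-Lipschitz and $h(0)\ge c$. Let $\mathcal O\coloneqq\int xh\big/\int h$ be its barycenter, which does not depend on the direction chosen above. A change of variables gives
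\[
2(\mathcal O_n-\lambda)\int h=\int_{B_{3R}}(x_n-\lambda)(h-h_\lambda).
\]
As $|h-h_\lambda|\le|w|$, we deduce from~\eqref{eq:onedir} that $|\mathcal O_n-\lambda|\le C\epsilon^{1/n^2}$. Since $u$ is $L$-Lipschitz, \eqref{eq:onedir} also holds with $\mathcal O_n$ in place of $\lambda$. By rotation invariance of the hypotheses, it holds for the reflection across any hyperplane through $\mathcal O$. Two points at the same distance from $\mathcal O$ are exchanged by such a reflection, and~\eqref{eq:space1} follows.

Lastly, we test the equations for $u$ and $u_\Theta$ with $u-u_\Theta\in\mathcal D^{1,p}(\R^n)$, which is admissible by density, and subtract. Using~\eqref{eq:vector} with $u_\Theta$ in place of $u_\lambda$, then~\eqref{eq:apriori} and~\eqref{eq:space1}, we obtain
\[
c_p\int_{\R^n}|\nabla(u-u_\Theta)|^p\le2\|\kappa\|_{L^\infty}\|u-u_\Theta\|_{L^\infty}\int_{\R^n}u^{\past-1}\le C\epsilon^{1/n^2}.
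\]
This is~\eqref{eq:space2}.\qed

\end{document}
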